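\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Lipschitz stability for time-dependent collision kernels]{Lipschitz stability for general time-dependent collision kernels in the nonlinear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
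We prove that a time-dependent collision operator in the nonlinear Boltzmann equation, in dimensions $n\ge2$, is determined with Lipschitz stability by the response to small nonnegative data. The kernel is only assumed to be integrable and has no prescribed structure. The estimate is two-sided, in a norm of cut type. For product kernels it replaces the logarithmic estimate of Lai and Yan by a Lipschitz one. Under a priori smoothness we find the optimal H\"older exponents in $L^1$ and $L^\infty$ norms. We also obtain a Lipschitz estimate from partial data. In place of linearization, the proof uses exact solutions carried by the trajectories that meet one given trajectory.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much of the collision law of a dilute gas can be recovered by observing the gas from outside, and with what stability. Fix $T>0$ and a smooth bounded convex domain $\Omega\subset\R^n$, $n\ge2$, with outer unit normal $\nu$. Put
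\[
D:=(0,T)\times\Omega,\qquad \Gamma^T_\pm:=\{(t,x,v)\in(0,T)\times\p\Omega\times\R^n:\ \pm v\cdot\nu(x)>0\}.
\]
The density $F(t,x,v)$ of the gas solves
\begin{equation}\label{IBVP}
\left\{\begin{array}{rcll}
\p_tF+v\cdot\nabla_xF&=&Q(F,F)&\text{in }D\times\R^n,\\
F&=&g&\text{on }\Gamma_-^T,\\
F&=&h&\text{on }\{0\}\times\Omega\times\R^n.
\end{array}\right.
\end{equation}
Here
\[
Q(F,F)=\int_{\R^n}\int_{\S^{n-1}}K(t,x,v,u,\omega)\big[F(t,x,u')F(t,x,v')-F(t,x,u)F(t,x,v)\big]\,d\omega du,
\]
with $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$.

We label the trajectory $t\mapsto y+tv$ by $\ell=(y,v)\in\R^{2n}$ and call it a \emph{line}. The kernel $K$ is a real Borel function, extended by zero to $(t,x)\notin D$. For $M>0$, the \emph{admissible set} $\mathcal K_M$ consists of the kernels with
\begin{equation}\label{admissible}
\esssup_{(y,v)\in\R^{2n}}\int_0^T\int_{\R^n}\int_{\S^{n-1}}|K(t,y+tv,v,u,\omega)|\,d\omega dudt\le M .
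\end{equation}
Every kernel in $L^\infty(D\times\R^n;L^1(\R^n\times\S^{n-1}))$, the space used in \cite{LY}, is admissible for some $M$.

A line that meets $D$ enters it once and leaves it once. Hence the pair $(g,h)$ can be viewed as a single function $\phi(\ell)$, and the same is true of the pair $(F|_{\Gamma_+^T},F|_{t=T})$. This defines the measurement operator
\[
\A_K:\ \phi=(g,h)\longmapsto (F|_{\Gamma_+^T},F|_{t=T}),\qquad \|\phi\|_{L^\infty(\R^{2n})}\le \frac1{16M};
\]
see Theorem~\ref{thm:wellposed}. Lines that miss $D$ have no influence on the others, and on them $\A_K\phi=\phi$. The inverse problem is to recover $Q$ from $\A_K$.

For the linear transport equation, Choulli and Stefanov \cite{CS} proved uniqueness by separating the ballistic, single scattering and multiple scattering parts of the albedo operator. Bal and Jollivet \cite{BJ1,BJ2} derived stability estimates from this decomposition, using test functions that concentrate on the singular set. Two-sided Lipschitz estimates for time-independent coefficients were obtained from Carleman inequalities in \cite{MY}. For a time-dependent absorption, the estimate in \cite{BB} is logarithmic.

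Most work on the nonlinear equation uses higher-order linearization, which goes back to \cite{KLU}. Lai, Uhlmann and Yang \cite{LUY} studied the stationary equation with a continuous kernel independent of $x$. They proved uniqueness under a monotonicity condition and, for symmetric kernels, reconstructed a combination of two values of the kernel from concentrated beams. Li and Ouyang \cite{LO} recovered a time-independent kernel near a Maxwellian, and Balehowsky, Kujanp\"a\"a, Lassas and Liimatainen \cite{BKLL} used colliding beams to recover a Lorentzian metric. Lai and Zhou treated time-dependent power nonlinearities \cite{LZ1} and the BGK model \cite{LZ2}. Recently Lin and Liu \cite{LL} recovered a time-independent, Galilean invariant $C^1$ kernel of a reactive system from lateral data. They use fast beams and the X-ray transform, and they too avoid differentiating the boundary map.

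The closest result is that of Lai and Yan \cite{LY}. They consider $C^1$ kernels
\[
K_j=\Phi_j(t,x,|v|)\Psi(v,u,\omega),\qquad j=1,2,
\]
where $\Psi\ge0$ is known and bounded below on $\{|u-v|<3\}$, and $\Phi_1-\Phi_2$ is compactly supported in $D$. If the measurements differ by at most $\delta$ in $L^\infty$, they show for each $r>0$ that
\begin{equation}\label{LYestimate}
\|(\Phi_1-\Phi_2)(\cdot,\cdot,r)\|_{H^{-1}(D)}\le C\big(\delta^{\theta}+|\log\delta|^{-1}\big)
\end{equation}
with some $\theta>0$. Under an a priori Sobolev bound they deduce a logarithmic estimate in $L^\infty(D)$. To our knowledge these are the best stability results available for time-dependent collision kernels.

\subsection{Main results}

Different kernels can define the same operator $Q$, so we first isolate what can be recovered. The vectors $p=v'-v$ and $q=u'-v$ are orthogonal, and $p+q=u-v$. Let
\[
\Sigma:=\{(p,q)\in\R^{2n}:p\cdot q=0\},\qquad \int_\Sigma H\,d\mu:=\int_{\R^n}\int_{p^\perp}H(p,q)\,dq\,\frac{dp}{|p|}.
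\]
Thus $\mu$ is surface measure on $\Sigma$ divided by $|(p,q)|$, and it is symmetric in $p$ and $q$. The \emph{effective kernel} of $K$ is the symmetric function
\begin{equation}\label{DEF:W}
W(t,x,v,p,q):=\frac12\sum_{\xi=\pm p,\,\pm q}|\xi|^{2-n}K\Big(t,x,v,v+p+q,\frac{\xi}{|\xi|}\Big).
\end{equation}
This is essentially the combination that appears in \cite[Theorem 1.2]{LUY}. By Carleman's change of variables (Lemma~\ref{lem:carleman}),
\begin{equation}\label{Qcarleman}
Q(F,F)(v)=\int_\Sigma W\,\big[F(v+p)F(v+q)-F(v)F(v+p+q)\big]\,d\mu .
\end{equation}
For $w\in L^1(\Sigma,\mu)$ we define
\begin{equation}\label{DEF:norms}
\|w\|_\square:=\sup_{|a|,|b|\le1}\Big|\int_\Sigma w\,a(p)b(q)\,d\mu\Big|,\qquad
\|w\|_\loss:=\sup_{|a|\le1}\Big|\int_\Sigma w\,a(p+q)\,d\mu\Big|,
\end{equation}
where $a,b$ are real Borel functions. The first quantity is a form of the cut norm; see \cite{AN}. It vanishes only for $w=0$, because product sets generate the Borel sets. For $\ell=(y,v)$ we write $W_\ell(t):=W(t,y+tv,v,\cdot,\cdot)$, and we introduce the norm
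\[
\tn{W}:=\esssup_{\ell\in\R^{2n}}\int_0^T\big(\|W_\ell(t)\|_\square+\|W_\ell(t)\|_\loss\big)\,dt .
\]

Throughout the paper $K_1,K_2\in\mathcal K_M$ and $0<\kappa\le 1/(16M)$. We write $W_j$ for the effective kernels and $\wt W:=W_1-W_2$; a tilde always denotes such a difference. The error in the measurements is
\begin{equation}\label{DEF:delta}
\delta:=\sup_{0\le\phi\le\kappa}\|\A_{K_1}\phi-\A_{K_2}\phi\|_{L^\infty(\R^{2n})}.
\end{equation}

\begin{thm}\label{thm:stability}
For all $K_1,K_2\in\mathcal K_M$,
\[
\frac{\kappa^2}{2000}\,\tn{W_1-W_2}\ \le\ \delta\ \le\ 8\kappa^2\,\tn{W_1-W_2}.
\]
The upper bound remains true if data of either sign, $|\phi|\le\kappa$, are allowed in \eqref{DEF:delta}.
\end{thm}

Thus $\tn{\cdot}$ is, up to absolute constants, exactly the distance that the measurements see. In particular we obtain uniqueness.

\begin{thm}\label{thm:unique}
The following are equivalent: $\delta=0$; $W_1=W_2$ almost everywhere; $K_1$ and $K_2$ define the same quadratic operator $F\mapsto Q(F,F)$.
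\end{thm}

For product kernels, Theorem~\ref{thm:stability} takes the following form.

\begin{thm}\label{thm:product}
Let $K_j=\Phi_j(t,x,v)\Psi(v,u,\omega)$, where $\Phi_j$ is continuous on $D\times(\R^n\setminus\{0\})$, $\Psi\ge0$, and $\iint\Psi(v,u,\omega)\,d\omega du\ge c_0>0$ for all $v$. Then for every $v\neq0$,
\begin{equation}\label{EST:product}
\|\wt\Phi(\cdot,\cdot,v)\|_{H^{-1}(D)}+\|\wt\Phi(\cdot,\cdot,v)\|_{L^1(D)}\le C\delta ,
\end{equation}
with $C$ depending only on $|v|$, $c_0$, $\kappa$ and $D$. If moreover $\delta\le1$ and $\|\wt\Phi(\cdot,\cdot,v)\|_{H^m(D)}\le E$ for some $m>\frac{n+1}2$, then
\begin{equation}\label{EST:product sup}
\|\wt\Phi(\cdot,\cdot,v)\|_{L^\infty(D)}\le C\delta^{\frac{2m-n-1}{2m-n+1}},
\end{equation}
where $C$ also depends on $m$ and $E$. Neither exponent can be increased.
\end{thm}

The hypotheses of \cite[Theorem 1.1]{LY} imply these after adjusting $M$, $c_0$ and $\kappa$. Hence the right-hand side of \eqref{LYestimate} can be replaced by $C\delta$. Radial symmetry, the support condition and the bounds on $\nabla K_j$ are not needed for this.

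One may ask whether a general kernel satisfies a Lipschitz estimate in $L^\infty(D\times\R^n;L^1)$. It does not, even under a priori smoothness, and the next theorem gives the exact exponent. We write $\mathcal C^s$ for the H\"older--Zygmund space and $B_R$ for the open ball of radius $R$ about the origin.

\begin{thm}\label{thm:holder}
Let $s,E>0$, $R\ge2$ and $\delta\le1$. Suppose that for some Borel function $\chi:\R^n\to[0,1]$, the function $\chi(p)\chi(q)\wt W$ agrees almost everywhere on $D\times B_R\times\Sigma$ with a function $w\in\mathcal C^s(\R^{1+4n})$. Suppose also that $\|w\|_{\mathcal C^s}\le E$ and that $w=0$ unless $|p|,|q|\le R$. Then
\begin{align}
\sup_{y\in\R^n,\ |v|<R}\ \int_{\{t:\,(t,y+tv)\in D\}}\int_\Sigma|w(t,y+tv,v,p,q)|\,d\mu dt&\le C\delta^{\frac{2s}{2s+n-1}},\label{H1}\\
\sup_{D\times B_R}\ \int_\Sigma|w|\,d\mu&\le C\delta^{\frac{2s}{2s+n+1}},\label{H2}\\
\sup_{D\times B_R\times\Sigma}|w|&\le C\delta^{\frac{s}{s+2n}},\label{H3}
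\end{align}
with $C$ depending only on $s$, $E$, $R$, $\kappa$ and $D$. None of the three exponents can be increased, even when $W_1,W_2$ are smooth, nonnegative, independent of $(x,v)$, and even in $p$ and in $q$.
\end{thm}

The factor $\chi$ allows one to discard large relative velocities, as well as the sets $p=0$ and $q=0$ where \eqref{DEF:W} is singular. The symmetries in the last sentence are the Galilean invariance and reversibility of a physical collision law.

Our last result concerns partial data. Let $\I,\Out\subset\R^{2n}$ be Borel sets of lines. Particles are injected on $\I$ and observed on $\Out$. The \emph{visible set} $\V$ consists of the points $(t,x,v,p,q)\in D\times\R^n\times\Sigma$ such that the line through $(t,x)$ with velocity $v$ lies in $\Out$, and the lines through $(t,x)$ with velocities $v+p$ and $v+q$ lie in $\I$.

\begin{thm}\label{thm:partial}
Let $\delta_0\ge0$, and suppose that
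\begin{equation}\label{partial assumption}
|\A_{K_1}\phi-\A_{K_2}\phi|\le\delta_0\ \text{ a.e.\ in }\Out\qquad\text{whenever }0\le\phi\le\kappa\one_\I .
\end{equation}
Then
\[
\esssup_{\ell\in\R^{2n}}\int_0^T\|(\one_\V\wt W)_\ell(t)\|_\square\,dt\le 2000\,\kappa^{-2}\delta_0 .
\]
In particular, if $W_1,W_2$ do not depend on $v$ and the lateral maps $g\mapsto F|_{\Gamma_+^T}$ with $h=0$ coincide, then $W_1=W_2$ almost everywhere.
\end{thm}

For general kernels and lateral data, the set $\V$ cannot be enlarged; see Remark~\ref{rem:visible}.

\begin{remark}
Hard spheres and cutoff potentials are covered by means of a Gaussian weight. By conservation of energy, $e^{\beta|v|^2}F$ solves the Boltzmann equation with kernel $e^{-\beta|u|^2}K$. Suppose that $\int|K|\,d\omega\le C|u-v|^\gamma$ with $-n<\gamma\le1$, and let $\beta>0$. Then $\iint e^{-\beta|u|^2}|K|\,d\omega du\le C(1+|v|)$, while a line stays in $D$ for a time at most $\min\{T,\operatorname{diam}\Omega/|v|\}$. So the new kernel is admissible, and our results apply to it, with data and measurements weighted by $e^{\beta|v|^2}$. Kernels without angular cutoff are not covered.
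\end{remark}

The logarithm in \eqref{LYestimate} comes from analytic continuation of the Fourier transform out of the cone seen by the light ray transform. We avoid that transform altogether. Fix a line $\ell_0$. The lines that meet it form a null set, and data can be prescribed on them independently at each time of crossing. For data supported on this set, the Boltzmann equation reduces exactly to a linear ordinary differential equation along $\ell_0$. The geometric reason is the same one that separates single from multiple scattering in \cite{CS,BJ2}. A Baire class argument shows that an $L^\infty$ bound on the measurements remains valid for such data. The H\"older estimates then follow from Grothendieck's inequality, whose relevance to the cut norm is known from \cite{AN}.

Section~\ref{sec:prelim} treats the forward problem and proves the upper bound in Theorem~\ref{thm:stability}. Section~\ref{sec:identity} derives an exact identity for the measurements. Section~\ref{sec:recovery} contains the remaining proofs and the examples that show optimality.

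\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Set $\pi_tp:=(-tp,p)\in\R^{2n}$. If $\ell=(y,v)$, then $\ell+\pi_tp$ is the line of velocity $v+p$ that meets $\ell$ at time $t$.

The images of $|w|\mu$ under $p$, $q$ and $p+q$ are finite Borel measures. Therefore the suprema in \eqref{DEF:norms} may be restricted to a fixed countable set of continuous functions, and these norms depend measurably on parameters.

For $s>0$ let $N$ be the least integer greater than $s$. The space $\mathcal C^s(\R^d)$ consists of the continuous functions for which
\[
\|w\|_{\mathcal C^s}:=\sup|w|+\sup_{h\ne0}|h|^{-s}\sup|\Delta_h^Nw|<\infty,
\]
where $\Delta_hw=w(\cdot+h)-w$. By the binomial formula,
\begin{equation}\label{finite difference}
|w(z)|\le2^N\sum_{j=1}^N|w(z+jh)|+\|w\|_{\mathcal C^s}|h|^s .
\end{equation}
We use two standard consequences of the identity $\mathcal C^s=B^s_{\infty,\infty}$; see \cite[Chapter 2]{Tr}. First, $H^{s+d/2}(\R^d)\subset\mathcal C^s(\R^d)$. Second, fix a smooth function $\zeta$ supported in $B_1$ and equal to $1$ near $0$, and let $w^\eta$ have Fourier transform $\zeta(\eta\xi)\widehat w(\xi)$. Then
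\begin{equation}\label{low pass}
\sup|w-w^\eta|\le C\eta^s\|w\|_{\mathcal C^s},\qquad 0<\eta\le1 .
\end{equation}

The following change of variables is classical; see \cite{Vi}. We suppress $(t,x)$.

\begin{lemma}\label{lem:carleman}
Let $H$ be a symmetric Borel function on $\Sigma$. Suppose that $K$ and $H$ are nonnegative, or that $K(v,\cdot,\cdot)$ is integrable and $H$ is bounded. Then
\[
\iint K(v,u,\omega)H(v'-v,u'-v)\,d\omega du=\int_\Sigma W H\,d\mu .
\]
\end{lemma}

\begin{proof}
For fixed $\omega$ write $u-v=\rho\omega+q$ with $\rho\in\R$ and $q\perp\omega$. Then $du=d\rho\,dq$ and $p=\rho\omega$. Each $p\ne0$ arises from the two directions $\omega=\pm p/|p|$, and $d\rho\,d\omega=|p|^{1-n}dp$. So the left-hand side equals
\[
\int_\Sigma|p|^{2-n}\sum_\pm K(v,v+p+q,\pm p/|p|)\,H\,d\mu .
\]
It remains to symmetrize in $p$ and $q$.
\end{proof}

The lemma gives \eqref{Qcarleman}, as well as
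\begin{equation}\label{loss formula}
\|W\|_{L^1(\mu)}\le\iint|K|\,d\omega du,\qquad \|W\|_\loss=\int_{\R^n}\Big|\int_{\S^{n-1}}K\,d\omega\Big|\,du .
\end{equation}
Conversely, every symmetric $W$ is the effective kernel of $K=\frac12|p|^{n-2}W$, and for this $K$ the inequality in \eqref{loss formula} is an equality. We also record that
\begin{equation}\label{null sets}
\text{the preimage of a Lebesgue null set under $p$, $q$ or $p+q$ is $\mu$-null.}
\end{equation}
For $p$ and $q$ this follows from the definition and the symmetry of $\mu$. For $p+q$ it follows from the lemma with $K\equiv1$.

\subsection{Forward problems}

We set $K$ equal to zero along the null set of lines on which the integral in \eqref{admissible} exceeds $M$. Then
\begin{equation}\label{every line}
\int_0^T\|W_\ell(t)\|_{L^1(\mu)}\,dt\le M\qquad\text{for every }\ell .
\end{equation}
In terms of $f(t,y,v):=F(t,y+tv,v)$, the mild form of \eqref{IBVP} is
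\begin{equation}\label{mild}
f=\phi+\mathcal Q_W(f,f),\qquad \A_K\phi=f(T,\cdot),
\end{equation}
where
\begin{align*}
\mathcal Q_W(f,f')(t,\ell):=\int_0^t\int_\Sigma W_\ell(\tau)\big[&f(\tau,\ell+\pi_\tau p)f'(\tau,\ell+\pi_\tau q)\\
&-f(\tau,\ell)f'(\tau,\ell+\pi_\tau(p+q))\big]\,d\mu d\tau .
\end{align*}
We write $\|\cdot\|$ for the true supremum norm on bounded Borel functions. By \eqref{DEF:norms},
\begin{equation}\label{bilinear}
|\mathcal Q_W(f,f')(t,\ell)|\le\|f\|\|f'\|\int_0^T\big(\|W_\ell(\tau)\|_\square+\|W_\ell(\tau)\|_\loss\big)d\tau\le2M\|f\|\|f'\| .
\end{equation}

The next theorem follows the contraction argument of \cite{LUY,LY}. The only difference is that we solve the equation at every point.

\begin{thm}\label{thm:wellposed}
Assume \eqref{every line}, and let $\phi$ be Borel with $\|\phi\|\le1/(16M)$. There is a unique Borel function $f$ on $[0,T]\times\R^{2n}$ with $\|f\|\le1/(8M)$ that satisfies \eqref{mild} everywhere. Moreover:
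\begin{enumerate}
\item $\|f\|\le2\|\phi\|$;
\item if $\|\phi_k\|\le1/(16M)$ and $\phi_k\to\phi$ pointwise, then $\A_K\phi_k\to\A_K\phi$ pointwise;
\item changing $\phi$ and $K$ on null sets changes $\A_K\phi$ only on a null set.
\end{enumerate}
\end{thm}

\begin{proof}
On the ball $\|f\|\le1/(8M)$, estimate \eqref{bilinear} gives
\begin{equation}\label{contraction}
\|\mathcal Q_W(f,f)\|\le\tfrac14\|f\|,\qquad\|\mathcal Q_W(f,f)-\mathcal Q_W(f',f')\|\le\tfrac12\|f-f'\| .
\end{equation}
This yields existence, uniqueness and (1). It also shows that the Picard iterates converge to $f$ uniformly, at a rate independent of $\phi$. By dominated convergence, each iterate is continuous under bounded pointwise convergence of $\phi$. This gives (2).

Let $\mathcal N$ be a null set of lines. By Fubini's theorem, for almost every $\ell$ the set $\{(\tau,p):\ell+\pi_\tau p\in\mathcal N\}$ is null. By \eqref{null sets} and induction, changing $\phi$ and $K$ on null sets therefore changes each iterate only on a null set of lines. This gives (3).
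\end{proof}

For the kernels considered in \cite{LY}, bounded mild solutions are unique by Gronwall's inequality. Hence $\A_K$ is the same operator as there.

\begin{prop}\label{prop:upper}
If $|\phi|\le\kappa$, then $\|\A_{K_1}\phi-\A_{K_2}\phi\|_{L^\infty}\le8\kappa^2\tn{\wt W}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:wellposed}(3), we may set both kernels to zero along the lines on which the integral defining $\tn{\wt W}$ exceeds its essential supremum. The solutions $f_1,f_2$ satisfy
\[
f_1-f_2=\mathcal Q_{\wt W}(f_1,f_1)+\mathcal Q_{W_2}(f_1,f_1)-\mathcal Q_{W_2}(f_2,f_2).
\]
The first inequality in \eqref{bilinear}, together with \eqref{contraction}, gives $\|f_1-f_2\|\le4\kappa^2\tn{\wt W}+\frac12\|f_1-f_2\|$.
\end{proof}

\section{Integral identity}\label{sec:identity}

\subsection{Data supported on null sets}

Assumption \eqref{partial assumption} holds outside a null set that may depend on $\phi$. We first remove this dependence. From now on, $\A_K\phi$ denotes the everywhere defined function given by Theorem~\ref{thm:wellposed}.

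\begin{lemma}\label{lem:baire}
Assume \eqref{partial assumption}. There is a set $\Out'\subset\Out$, with $\Out\setminus\Out'$ null, such that
\begin{equation}\label{pointwise}
|\A_{K_1}\phi(\ell)-\A_{K_2}\phi(\ell)|\le\delta_0
\end{equation}
for every $\ell\in\Out'$ and every Borel function $\phi$ with $0\le\phi\le\kappa\one_\I$.
\end{lemma}

\begin{proof}
For a real Borel function $\psi$ put $\psi^*:=\one_\I\min\{\kappa,\max\{\psi,0\}\}$. Choose a countable set $\mathcal D\subset C_c(\R^{2n})$ that is dense in the supremum norm. Let $\Out'$ be the set of $\ell\in\Out$ at which \eqref{pointwise} holds for all $\phi=\psi^*$ with $\psi\in\mathcal D$. Then $\Out\setminus\Out'$ is null.

Fix $\ell\in\Out'$, and let $\mathcal F$ be the family of real Borel functions $\psi$ such that \eqref{pointwise} holds at $\ell$ for $\phi=\psi^*$. By Theorem~\ref{thm:wellposed}(2), $\mathcal F$ is closed under pointwise limits of sequences. It contains $\mathcal D$, and hence all continuous functions. On a metric space, the real Borel functions form the smallest family that contains the continuous functions and is closed under such limits \cite[Theorem 11.6]{Ke}. So $\mathcal F$ contains every real Borel function. Finally, $\phi^*=\phi$ for the functions $\phi$ in the statement.
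\end{proof}

Consider the closed set
\[
Z:=\{\pi_tp:\ 0\le t\le T,\ p\in\R^n\}\subset\R^{2n}.
\]
Then $\ell_0+Z$ is the set of lines that meet $\ell_0$ at some time in $[0,T]$. The map $(t,p)\mapsto\pi_tp$ is a homeomorphism from $[0,T]\times(\R^n\setminus\{0\})$ onto $Z\setminus\{0\}$.

\begin{lemma}\label{lem:geometry}
If $\ell\neq\ell_0$, then the set $\{(t,p):\ell+\pi_tp\in\ell_0+Z\}$ is null in $[0,T]\times\R^n$.
\end{lemma}

\begin{proof}
Write $\ell-\ell_0=(y,v)\ne0$. If $(y-tp,v+p)\in Z$, then $y-tp=-\tau(v+p)$ for some $\tau$, that is,
\[
y+tv=(t-\tau)(v+p).
\]
The left-hand side vanishes for at most one $t$. For every other $t$, the vector $v+p$ must be a multiple of $y+tv$. This confines $p$ to a one-dimensional affine subspace, which is null because $n\ge2$.
\end{proof}

\subsection{An integral identity}

Fix a line $\ell_0$, numbers $c,\varepsilon\in[0,\kappa]$, and a Borel function $a:[0,T]\times\R^n\to[0,1]$. Define a Borel function $\phi$ by
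\begin{equation}\label{singular data}
\phi(\ell_0)=c,\qquad\phi(\ell_0+\pi_tp)=\varepsilon a(t,p)\ \ (p\ne0),\qquad\phi=0\ \text{ outside }\ell_0+Z .
\end{equation}
The associated gain and loss rates are
\begin{equation}\label{rates}
G(t):=\int_\Sigma W_{\ell_0}(t)\,a(t,p)a(t,q)\,d\mu,\qquad L(t):=\int_\Sigma W_{\ell_0}(t)\,a(t,p+q)\,d\mu .
\end{equation}
By \eqref{every line}, both have $L^1(0,T)$ norm at most $M$.

\begin{prop}\label{prop:identity}
For the data \eqref{singular data},
\begin{equation}\label{identity}
\A_K\phi(\ell_0)=c\,e^{-\varepsilon\int_0^TL}+\varepsilon^2\int_0^TG(t)\,e^{-\varepsilon\int_t^TL}\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be the absolutely continuous solution of
\begin{equation}\label{ODE}
\varphi'=\varepsilon^2G-\varepsilon L\varphi,\qquad\varphi(0)=c .
\end{equation}
Then $|\varphi|\le e^{\kappa M}(\kappa+\kappa^2M)\le2\kappa\le1/(8M)$. Put $f(t,\ell_0):=\varphi(t)$, and $f(t,\ell):=\phi(\ell)$ for $\ell\ne\ell_0$. We claim that $f$ satisfies \eqref{mild} everywhere.

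Let $\ell\neq\ell_0$. By Lemma~\ref{lem:geometry}, $f(\tau,\ell+\pi_\tau p)=0$ for almost every $(\tau,p)$. By \eqref{null sets}, both terms in $\mathcal Q_W(f,f)(t,\ell)$ vanish, so \eqref{mild} holds on $\ell$.

On $\ell_0$ we have $f(\tau,\ell_0+\pi_\tau p)=\varepsilon a(\tau,p)$ for all $p\ne0$. There \eqref{mild} is the integrated form of \eqref{ODE}.

By the uniqueness in Theorem~\ref{thm:wellposed}, $\A_K\phi(\ell_0)=\varphi(T)$. This is \eqref{identity}.
\end{proof}

\section{Recovery of the collision kernel}\label{sec:recovery}

The main step is an estimate along a single line.

\begin{prop}\label{prop:line}
Assume \eqref{partial assumption}, and let $\ell_0\in\Out'$. Then
\begin{equation}\label{gain estimate}
\int_0^T\|(\one_\V\wt W)_{\ell_0}(t)\|_\square\,dt\le1920\,\kappa^{-2}\delta_0 .
\end{equation}
If $\I=\R^{2n}$, then also
\begin{equation}\label{loss estimate}
\int_0^T\|\wt W_{\ell_0}(t)\|_\loss\,dt\le5\kappa^{-2}\delta_0 .
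\end{equation}
\end{prop}

\begin{proof}
Put $\chi_t(p):=\one_\I(\ell_0+\pi_tp)$, and let $a$ be Borel with $0\le a(t,p)\le\chi_t(p)$. By Lemma~\ref{lem:baire}, estimate \eqref{pointwise} holds at $\ell_0$ for the data \eqref{singular data} with $c=0$. If $\I=\R^{2n}$, it holds for every $c\in[0,\kappa]$. Let $G_j,L_j$ be the rates \eqref{rates} for $K_j$. Every exponential factor below lies between $\gamma^{-1}$ and $\gamma$, where $\gamma:=e^{1/16}$.

\smallskip
\noindent\textbf{Step 1: The loss term.}
Let $\I=\R^{2n}$ and $\varepsilon=\kappa$. Subtracting \eqref{identity} with $c=0$ from \eqref{identity} with $c=\kappa$, we get
\[
\kappa\Big|e^{-\kappa\int_0^TL_1}-e^{-\kappa\int_0^TL_2}\Big|\le2\delta_0,
\qquad\text{hence}\qquad\Big|\int_0^T\wt L\,dt\Big|\le2\gamma\kappa^{-2}\delta_0 .
\]
Write $\ell_0=(y,v)$ and $k(t,z):=\int\wt K(t,y+tv,v,v+z,\omega)\,d\omega$. By Lemma~\ref{lem:carleman}, $\wt L(t)=\int k(t,z)a(t,z)\,dz$. Take $a=\one_{\{k>0\}}$ and then $a=\one_{\{k<0\}}$. Since $4\gamma<5$, formula \eqref{loss formula} gives \eqref{loss estimate}.

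\smallskip
\noindent\textbf{Step 2: Removing the attenuation.}
We claim that
\begin{equation}\label{claim}
\int_0^T|\wt G(t)|\,dt\le160\,\kappa^{-2}\delta_0 .
\end{equation}
Partition $(0,T)$ into eight Borel sets such that none of $\wt G$, $\wt L$, $G_1$ changes sign on any one of them. Let $S$ be one of these sets, and replace $a$ by $\one_S(t)a$. This multiplies all the rates by $\one_S$, and we keep the same notation for them. Set
\[
A:=\int_0^T|\wt G|\,dt,\qquad B:=\int_0^T|\wt L(t)|\int_0^t|G_1(\tau)|\,d\tau dt .
\]
Both numbers are finite. Let $\varphi_j$ solve \eqref{ODE} for $K_j$ with $c=0$. Then
\[
\varphi_1(t)=\varepsilon^2\int_0^tG_1(\tau)e^{-\varepsilon\int_\tau^tL_1}\,d\tau,
\qquad
\wt\varphi\,'+\varepsilon L_2\wt\varphi=\varepsilon^2\wt G-\varepsilon\wt L\varphi_1 .
\]
Consequently
\[
\wt\varphi(T)=\varepsilon^2\int_0^Te^{-\varepsilon\int_t^TL_2}\,\wt G\,dt-\varepsilon\int_0^Te^{-\varepsilon\int_t^TL_2}\,\wt L\varphi_1\,dt .
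\]
Neither integrand changes sign. So the modulus of the first term lies between $\gamma^{-1}\varepsilon^2A$ and $\gamma\varepsilon^2A$, and that of the second lies between $\gamma^{-2}\varepsilon^3B$ and $\gamma^2\varepsilon^3B$. Since $|\wt\varphi(T)|\le\delta_0$, the choices $\varepsilon=\kappa$ and $\varepsilon=\kappa/2$ give
\[
\gamma^{-2}\kappa^3B\le\gamma\kappa^2A+\delta_0,\qquad
\tfrac14\gamma^{-1}\kappa^2A\le\tfrac18\gamma^2\kappa^3B+\delta_0 .
\]
Eliminating $B$, we find
\[
\kappa^2A\le\tfrac12\gamma^6\kappa^2A+\big(\tfrac12\gamma^5+4\gamma\big)\delta_0\le\tfrac34\kappa^2A+5\delta_0 .
\]
Thus $A\le20\kappa^{-2}\delta_0$. Summing over the eight sets proves \eqref{claim}.

\smallskip
\noindent\textbf{Step 3: Choice of the data.}
Define the symmetric bilinear form
\[
\beta_t(b,b'):=\int_\Sigma(\one_\V\wt W)_{\ell_0}(t)\,b(p)b'(q)\,d\mu=\int_\Sigma\wt W_{\ell_0}(t)\,(\chi_tb)(p)\,(\chi_tb')(q)\,d\mu ,
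\]
and let $\sigma(t):=\sup_{0\le b\le1}|\beta_t(b,b)|$. As in Section~\ref{sec:prelim}, there is a sequence of functions $0\le b_i\le1$, independent of $t$, with $\sigma(t)=\sup_i|\beta_t(b_i,b_i)|$. Given $J$, let $i(t)$ be the first index that maximizes $|\beta_t(b_i,b_i)|$ over $i\le J$. Apply \eqref{claim} to $a(t,p)=\chi_t(p)b_{i(t)}(p)$ and let $J\to\infty$. By monotone convergence,
\[
\int_0^T\sigma(t)\,dt\le160\,\kappa^{-2}\delta_0 .
\]
For $0\le b,b'\le1$, the identity
\[
2\beta_t(b,b')=4\beta_t\Big(\frac{b+b'}2,\frac{b+b'}2\Big)-\beta_t(b,b)-\beta_t(b',b')
\]
gives $|\beta_t(b,b')|\le3\sigma(t)$. Splitting general test functions into positive and negative parts, we obtain $\|(\one_\V\wt W)_{\ell_0}(t)\|_\square\le12\sigma(t)$. This proves \eqref{gain estimate}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:stability}, \ref{thm:unique} and \ref{thm:partial}}

\begin{proof}[Proof of Theorems~\ref{thm:stability} and \ref{thm:unique}]
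The lower bound is Proposition~\ref{prop:line} with $\I=\Out=\R^{2n}$ and $\delta_0=\delta$. The upper bound is Proposition~\ref{prop:upper}. In particular, $\delta=0$ implies $W_1=W_2$. By \eqref{Qcarleman} the two collision operators then agree, and this in turn implies $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Since $(\one_\V\wt W)_\ell=0$ for $\ell\notin\Out$, the estimate follows from \eqref{gain estimate}. Lateral data correspond to $\I=\{y\notin\overline\Omega\}$ and $\Out=\{y+Tv\notin\overline\Omega\}$. In this case
\begin{equation}\label{lateral}
\V=\big\{x+(T-t)v\notin\overline\Omega,\ \ x-t(v+p)\notin\overline\Omega,\ \ x-t(v+q)\notin\overline\Omega\big\},
\end{equation}
and equality of the lateral maps gives $\wt W=0$ almost everywhere on $\V$. For fixed $(t,x,p,q)$, the conditions in \eqref{lateral} hold whenever $|v|$ is large. If $\wt W$ does not depend on $v$, Fubini's theorem shows that it vanishes almost everywhere.
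\end{proof}

\begin{remark}\label{rem:visible}
Two types of kernel have the same lateral data as $K=0$.
\begin{enumerate}
\item If $W$ is supported where $x+(T-t)v\in\overline\Omega$, then $W_\ell=0$ for all $\ell\in\Out$.
\item If $W$ is supported where $x-t(v+p)$ or $x-t(v+q)$ lies in $\overline\Omega$, and $\|W\|_\loss\equiv0$, then $f=\phi$ solves \eqref{mild} for every $\phi$ that vanishes outside $\I$.
\end{enumerate}
The condition $\|W\|_\loss\equiv0$ only requires $W$ to have mean zero on the spheres $\{p+q=\mathrm{const}\}\cap\Sigma$, which have dimension $n-1\ge1$. Hence every nonempty symmetric open set disjoint from \eqref{lateral} supports a nonzero kernel of one of these types. So uniqueness in $\mathcal K_M$ fails on any such set.
\end{remark}

\subsection{Two interpolation inequalities}

The first inequality compares the cut norm with the usual norms.

\begin{lemma}\label{lem:cut}
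Let $w\in\mathcal C^s(\R^{2n})$ be symmetric on $\Sigma$ and vanish unless $|p|,|q|\le R$. Suppose that $\|w\|_{\mathcal C^s}\le E$. Then for $0<\eta\le1$,
\begin{align}
\|w\|_{L^1(\mu)}&\le C\big(\eta^{-\frac{n-1}2}\|w\|_\square+E\eta^s\big),\label{cut1}\\
\sup_\Sigma|w|&\le C\big(\eta^{-(2n-1)}\|w\|_\square+E\eta^s\big),\label{cut2}
\end{align}
where $C$ depends only on $n$, $s$ and $R$.
\end{lemma}

\begin{proof}
For $p\neq0$, let $w_p$ be the restriction of $w(p,\cdot)$ to $p^\perp$, and let $\widehat w_p$ be its Fourier transform on $p^\perp$. Put $\Lambda(p):=\|\widehat w_p\|_{L^2(|\xi|\le1/\eta)}$.

\smallskip
\noindent\textbf{Step 1: Low frequencies.}
Grothendieck's inequality \cite[Theorem 1.1]{Pi} states that there is an absolute constant $K_G$ such that
\[
\Big|\sum w_{ij}\langle A_i,B_j\rangle\Big|\le K_G\max_{|a_i|,|b_j|\le1}\Big|\sum w_{ij}a_ib_j\Big|
\]
for all finite real matrices $(w_{ij})$ and all vectors $A_i,B_j$ in the unit ball of a real Hilbert space. Approximation by simple functions gives
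\[
\Big|\int_\Sigma w\,\langle A(p),B(q)\rangle\,d\mu\Big|\le K_G\|w\|_\square
\]
for Borel maps $A,B$ into the unit ball of a separable real Hilbert space $\mathcal H$.

Let $\mathcal H$ be the complex $L^2$ space of the probability measure $(\eta^2/2\pi)^{n/2}e^{-\eta^2|\xi|^2/2}d\xi$ on $\R^n$, regarded as a real Hilbert space. Let $B(q)$ be the function $\xi\mapsto e^{-i\xi\cdot q}$, and put $U(p):=\int_{p^\perp}w(p,q)B(q)\,dq$. Choosing $A=U/\|U\|_{\mathcal H}$ where $U\ne0$, and $A=0$ elsewhere, we obtain
\[
\int\|U(p)\|_{\mathcal H}\frac{dp}{|p|}\le K_G\|w\|_\square .
\]
The value of $U(p)$ at $\xi$ is the value of $\widehat w_p$ at the projection of $\xi$ onto $p^\perp$. Therefore
\[
\|U(p)\|_{\mathcal H}^2=\Big(\frac{\eta^2}{2\pi}\Big)^{\frac{n-1}2}\int_{p^\perp}|\widehat w_p(\xi)|^2e^{-\eta^2|\xi|^2/2}\,d\xi\ge c\,\eta^{n-1}\Lambda(p)^2 .
\]
It follows that
\begin{equation}\label{Lambda}
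\int_{\R^n}\Lambda(p)\,\frac{dp}{|p|}\le C\eta^{-\frac{n-1}2}\|w\|_\square .
\end{equation}

\smallskip
\noindent\textbf{Step 2: The $L^1$ estimate.}
Apply \eqref{low pass} on $p^\perp$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the low-frequency part satisfies $\|w_p^\eta\|_{L^2}\le C\Lambda(p)$ and $\sup|w_p^\eta|\le C\eta^{-(n-1)/2}\Lambda(p)$. Since $w_p$ is supported in $|q|\le R$, we get
\begin{equation}\label{slices}
\|w_p\|_{L^1}\le C\big(\Lambda(p)+E\eta^s\big),\qquad\sup|w_p|\le C\big(\eta^{-\frac{n-1}2}\Lambda(p)+E\eta^s\big).
\end{equation}
Integrate the first inequality against $dp/|p|$ over $|p|\le R$ and use \eqref{Lambda}. This proves \eqref{cut1}.

\smallskip
\noindent\textbf{Step 3: The pointwise estimate.}
Let $(p_0,q_0)\in\Sigma$. By symmetry and continuity, we may assume that $|q_0|\le|p_0|$ and $p_0\ne0$. Let $P$ range over the set
\[
\{P\in\R^n:\ 0<|P|\le\eta,\ \ |P\cdot p_0|\le\tfrac12|P||p_0|\},
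\]
whose measure is $c\eta^n$. The projection $\bar p$ of $p_0$ onto $P^\perp$ satisfies $|\bar p|\ge|p_0|/2$. Put $P':=-(P\cdot q_0)\bar p/|\bar p|^2$. Then
\[
|P'|\le2|P|,\qquad P\cdot P'=0,\qquad P\cdot q_0+p_0\cdot P'=0 .
\]
Hence $(p_0+jP,q_0+jP')\in\Sigma$ for all $j$. By \eqref{finite difference} and \eqref{slices},
\[
|w(p_0,q_0)|\le C\eta^{-\frac{n-1}2}\sum_{j=1}^N\Lambda(p_0+jP)+CE\eta^s .
\]
Average over $P$. Since $\Lambda(p)=0$ for $|p|>R$, estimate \eqref{Lambda} gives \eqref{cut2}.
\end{proof}

The second inequality passes from line integrals to point values, up to the boundary of $D$.

\begin{lemma}\label{lem:time}
Let $|v|\le R$ and $0<\eta\le1/N$. Let $u,\Gamma:D\to[0,\infty)$ be Borel functions, and let $d,E'\ge0$. Assume that:
\begin{enumerate}
\item $u(z)\le2^N\sum_{j=1}^Nu(z+jh)+E'|h|^s$ whenever all these points lie in $D$;
\item $u\le\Gamma+E'\eta^s$ in $D$;
\item $\int\Gamma(t,y+tv)\,dt\le d$ for every $y$, where $\Gamma$ is extended by zero.
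\end{enumerate}
Then $\sup_Du\le C(\eta^{-1}d+E'\eta^s)$, with $C$ depending only on $s$, $R$ and $D$.
\end{lemma}

\begin{proof}
Fix $z_*\in D$ and $\tau_0=\tau_0(R,D)>0$ such that $z_*+\tau(1,v)\in D$ for $|\tau|\le\tau_0$. Given $z\in D$, put $h:=\eta(z_*+\tau(1,v)-z)$. Then $|h|\le\eta\operatorname{diam}D$, and $z+jh\in D$ for $1\le j\le N$ by convexity. By (1) and (2),
\[
u(z)\le2^N\sum_{j=1}^N\Gamma(z+jh)+CE'\eta^s .
\]
As $\tau$ varies, $z+jh$ moves along a line of direction $(1,v)$, and its time coordinate changes at the rate $j\eta$. By (3), the average of $\Gamma(z+jh)$ over $|\tau|\le\tau_0$ is at most $d/(2\tau_0j\eta)$. The lemma follows.
\end{proof}

\subsection{Proofs of the estimates in Theorems~\ref{thm:product} and \ref{thm:holder}}

When $\delta=0$ the estimates follow from Theorem~\ref{thm:unique} or by letting $\eta\to0$ below. So we assume $\delta>0$.

\begin{proof}[Proof of \eqref{EST:product} and \eqref{EST:product sup}]
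By \eqref{loss formula}, $\|\wt W\|_\loss\ge c_0|\wt\Phi|$. Thus \eqref{loss estimate} gives
\begin{equation}\label{Phi on lines}
\int_0^T(\one_D|\wt\Phi|)(t,y+tv,v)\,dt\le\frac{5\delta}{c_0\kappa^2}
\end{equation}
for almost every $(y,v)$. The integrand is lower semicontinuous for $v\ne0$. By Fatou's lemma, \eqref{Phi on lines} therefore holds for every $y$ and every $v\ne0$. Integrating over the bounded set of $y$ for which the line meets $D$ gives the $L^1$ estimate.

For $\psi\in C_c^\infty(D)$ we have $\sup_t|\psi(t,y+tv)|\le\int_0^T|(\p_t+v\cdot\nabla_x)\psi|(t,y+tv)\,dt$. Together with \eqref{Phi on lines}, this yields
\[
\Big|\int_D\wt\Phi\,\psi\,dxdt\Big|\le C\delta\,\|(\p_t+v\cdot\nabla_x)\psi\|_{L^1(D)}\le C\delta\,\|\psi\|_{H^1(D)},
\]
which is the $H^{-1}$ estimate.

Since $D$ is a Lipschitz domain, $\wt\Phi(\cdot,\cdot,v)$ has an extension in $H^m(\R^{n+1})\subset\mathcal C^s(\R^{n+1})$, where $s=m-\frac{n+1}2$, with norm at most $CE$. By \eqref{finite difference} and \eqref{Phi on lines}, Lemma~\ref{lem:time} applies with $u=\Gamma=|\wt\Phi(\cdot,\cdot,v)|$. It gives $\sup u\le C(\eta^{-1}\delta+\eta^s)$. The choice $\eta=\delta^{1/(s+1)}/N$ proves \eqref{EST:product sup}.
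\end{proof}

\begin{proof}[Proof of \eqref{H1}--\eqref{H3}]
Put $\Gamma_0(t,x,v):=\|w(t,x,v,\cdot,\cdot)\|_\square$ on $D\times B_R$, and extend it by zero. It is continuous on $D\times B_R$, because $\mu(\{|p|,|q|\le R\})<\infty$. Multiplication by $\chi(p)\chi(q)$ does not increase the cut norm. Hence Theorem~\ref{thm:stability} and Fatou's lemma give
\[
\int_0^T\Gamma_0(t,y+tv,v)\,dt\le C\delta\qquad\text{for all }y\in\R^n,\ |v|<R .
\]
Integrating \eqref{cut1} along the line bounds the left-hand side of \eqref{H1} by $C(\eta^{-(n-1)/2}\delta+\eta^s)$. The choice $\eta=\delta^{2/(2s+n-1)}$ gives \eqref{H1}.

For the other two estimates fix $v\in B_R$. Let $u(t,x)$ be either $\int_\Sigma|w|\,d\mu$ or $\sup_\Sigma|w|$, and let $\alpha$ be $\frac{n-1}2$ or $2n-1$, respectively. By \eqref{finite difference} and Lemma~\ref{lem:cut}, the hypotheses of Lemma~\ref{lem:time} hold with $\Gamma=C\eta^{-\alpha}\Gamma_0$ and $E'=CE$. Therefore
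\[
\sup_Du\le C\big(\eta^{-\alpha-1}\delta+\eta^s\big).
\]
Taking $\eta=\delta^{1/(s+\alpha+1)}/N$ gives \eqref{H2} and \eqref{H3}.
\end{proof}

\subsection{Optimality of the exponents}

Proposition~\ref{prop:upper} reduces optimality to finding kernels whose norm $\tn{\cdot}$ is small. The main example is the following.

\begin{lemma}\label{lem:example}
For large $\lambda$ there are functions $w_\lambda\in C_c^\infty(B_2\times B_2)$, symmetric and even in $p$ and in $q$, such that $|\p^\beta w_\lambda|\le C_\beta\lambda^{|\beta|}$ for all $\beta$, and
\[
\|w_\lambda\|_{L^1(\mu)}\ge c>0,\qquad\|w_\lambda\|_\square+\|w_\lambda\|_\loss\le C\lambda^{-\frac{n-1}2}.
\]
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: Construction.}
Near $(p,q)=(e_1,e_n)$ use the coordinates
\[
p=X_1(1,X',\alpha),\qquad q=Y_1(-\alpha',Y',1),
\]
where $X=(X_1,X')$ and $Y=(Y_1,Y')$ lie in $\R^{n-1}$ and $\alpha,\alpha'\in\R$. For $n=2$ the variables $X',Y'$ are absent. Since $p\cdot q=X_1Y_1(\alpha-\alpha'+X'\cdot Y')$, on $\Sigma$ we have
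\[
\alpha'=\alpha+X'\cdot Y',\qquad d\mu=(X_1Y_1)^{n-2}\,dX\,dY\,d\alpha .
\]
Let $S$ be the cyclic shift on $\R^{n-1}$, given by $(SY)_i=Y_{i+1}$ with indices modulo $n-1$. Let $\Pi=\operatorname{diag}(0,1,\dots,1)$. Then
\begin{equation}\label{det}
|\det(\lambda S+\theta\Pi)|=\lambda^{n-1}\qquad\text{for every }\theta\in\R .
\end{equation}
This is trivial for $n=2$. For $n\ge3$, only the identity and the full cycle can contribute to the determinant, and the product of the diagonal entries is zero.

With $\bar X=(1,0,\dots,0)\in\R^{n-1}$, define
\[
\vartheta:=X_1+(X-\bar X)\cdot S(Y-\bar X),\qquad w^0_\lambda:=\zeta(p-e_1)\zeta(q-e_n)\cos(\lambda\vartheta).
\]
Here $\zeta\ge0$ is smooth, $\zeta(0)=1$, and $\zeta$ is supported in a small ball that does not depend on $\lambda$. Let $w_\lambda$ be the sum of the compositions of $w_\lambda^0$ with the eight maps $(p,q)\mapsto(\pm p,\pm q)$ and $(p,q)\mapsto(\pm q,\pm p)$. These maps preserve $\mu$ and the cut norm, and the eight terms have disjoint supports. The bounds on the derivatives are clear.

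\smallskip
\noindent\textbf{Step 2: The cut norm.}
The phase $\vartheta$ differs from $X\cdot SY$ by a function of $X$ plus a function of $Y$. So for $|a|,|b|\le1$, the integral $\int w_\lambda^0a(p)b(q)\,d\mu$ is the real part of
\[
I=\iiint A(X,\alpha)\,B(Y,\alpha+X'\cdot Y')\,e^{i\lambda X\cdot SY}\,d\alpha\,dX\,dY,
\]
where $A$ and $B$ are bounded uniformly in $a,b,\lambda$ and have fixed compact supports. Plancherel's theorem in the last variable gives
\[
I=\frac1{2\pi}\int_\R\iint\widehat A(X,-\theta)\,\widehat B(Y,\theta)\,e^{iX\cdot(\lambda S+\theta\Pi)Y}\,dX\,dY\,d\theta .
\]
By \eqref{det}, the operator with kernel $e^{iX\cdot(\lambda S+\theta\Pi)Y}$ has norm $(2\pi/\lambda)^{(n-1)/2}$ on $L^2(\R^{n-1})$ for every $\theta$. Hence
\[
|I|\le C\lambda^{-\frac{n-1}2}\|A\|_{L^2}\|B\|_{L^2}\le C\lambda^{-\frac{n-1}2}.
\]

\smallskip
\noindent\textbf{Step 3: The other two norms.}
The maps $p\pm q:\Sigma\to\R^n$ are submersions near $(e_1,e_n)$. At that point $d\vartheta=dp_1$, and the vector $(P,\mp P)$ with $P=e_1\pm e_n$ is tangent to the fiber of $p\pm q$. So $\vartheta$ has no critical point along these fibers, provided the support of $\zeta$ is small enough. Repeated integration by parts along the fibers gives
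\[
\sup_{|a|\le1}\Big|\int_\Sigma w^0_\lambda\,a(p\pm q)\,d\mu\Big|\le C_k\lambda^{-k}\qquad\text{for every }k .
\]
Therefore $\|w_\lambda\|_\loss\le C_k\lambda^{-k}$. Finally $|\cos\lambda\vartheta|\ge\frac12(1+\cos2\lambda\vartheta)$, and the integral of the oscillating term tends to zero for the same reason. This gives the lower bound in $L^1(\mu)$.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:holder}]
Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. Let $b_\lambda$ be the sum of the compositions of $\zeta(\lambda(p-e_1))\zeta(\lambda(q-e_n))$ with the eight maps above. Then $\|b_\lambda\|_{L^1(\mu)}\le C\lambda^{-(2n-1)}$. For \eqref{H1}, \eqref{H2} and \eqref{H3}, respectively, take
\[
w=c\lambda^{-s}w_\lambda,\qquad w=c\lambda^{-s}\psi\big(\lambda(t-\tfrac T2)\big)w_\lambda,\qquad w=c\lambda^{-s}\psi\big(\lambda(t-\tfrac T2)\big)b_\lambda .
\]
In each case $|\Delta_h^Nw|\le Cc\lambda^{-s}\min\{1,\lambda|h|\}^N$, so $\|w\|_{\mathcal C^s}\le E$ for a small fixed $c>0$.

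Choose an even function $0\le\zeta_0\in C_c^\infty(\R^n)$ that equals $1$ on $B_2$. For $(t,x)\in D$ put
\[
W_2:=(\sup|w|)\,\zeta_0(p)\zeta_0(q),\qquad W_1:=W_2+w,\qquad K_j:=\tfrac12|p|^{n-2}W_j .
\]
These kernels have the properties listed in the theorem, and they lie in $\mathcal K_M$ when $\lambda$ is large. The hypothesis of the theorem holds with $\chi=1$. The left-hand side of the corresponding estimate is at least $c'\lambda^{-s}$. On the other hand, Proposition~\ref{prop:upper} gives
\[
\delta\le C\lambda^{-s-\frac{n-1}2},\qquad\delta\le C\lambda^{-s-\frac{n+1}2},\qquad\delta\le C\lambda^{-s-2n},
\]
respectively. Letting $\lambda\to\infty$ rules out any larger exponent.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:product}]
Take $\Psi=e^{-|u-v|^2}$ and $\Phi_2=0$. Fix $z_0\in D$ and $0\le\psi\in C_c^\infty(\R^{n+1})$ with $\psi(0)=1$, and write $z=(t,x)$.

For $\Phi_1=\varepsilon\psi(z-z_0)$, Proposition~\ref{prop:upper} gives $\delta\le C\varepsilon$, while both norms in \eqref{EST:product} are positive multiples of $\varepsilon$. So the exponent in \eqref{EST:product} cannot exceed $1$.

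Next let $s=m-\frac{n+1}2$ and $\Phi_1=c\lambda^{-s}\psi(\lambda(z-z_0))$. For small $c>0$ we have $\|\Phi_1\|_{H^m}\le E$ for all $\lambda\ge1$. Every line spends a time $O(\lambda^{-1})$ in the support of $\Phi_1$, so $\delta\le C\lambda^{-s-1}$. Since $\sup\Phi_1\ge c\lambda^{-s}$, the exponent $s/(s+1)$ in \eqref{EST:product sup} cannot be increased.
\end{proof}

\end{document}
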